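\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\talg}{T\mbox{-}\mathrm{Alg}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{A short proof of coherence for pseudo commutative monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manco's theorem that the free algebra functor of a
symmetric pseudo commutative 2-monad is a pseudo symmetric multifunctor. We show
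that a 2-cell between multilinear maps out of free algebras is the same thing as
a 2-cell between their restrictions to the generators. This produces all the
pseudo symmetry isomorphisms at once and makes their axioms automatic. The same
method constructs the multifunctor, and proves the coherence result attributed
to Hyland and Power, without assuming symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A strong monad $T$ gives two natural maps $TA\times TB\to T(A\times B)$. When
they agree, the monad is commutative in the sense of Kock \cite{K70}, and its
algebras have a good theory of multilinear maps \cite{K71}. For many 2-monads,
such as the one on $\Cat$ whose algebras are permutative categories, the two
maps are only isomorphic. Hyland and Power \cite{HP02} axiomatized this situation
under the name of pseudo commutativity. They organized the algebras and their
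multilinear pseudo morphisms into a $\Cat$-enriched multicategory $\talg$, which
is symmetric when the pseudo commutativity is.

In the symmetric case, Manco \cite{M25} showed that the free algebra functor
extends to a multifunctor, and that this multifunctor respects permutations of
inputs up to coherent isomorphism. In the terminology of Yau \cite{Y23}, it is
pseudo symmetric. We give new proofs of both statements. The first turns out not
to need symmetry.

\begin{thm}[Theorem \ref{multifunctor}]
Let $T$ be a pseudo commutative, strong 2-monad on a 2-category $\K$ with finite
products. The free algebra 2-functor extends to a non-symmetric
$\Cat$-multifunctor $F\colon\K\to\talg$.
\end{thm}

The second is the main theorem of \cite{M25}.

\begin{thm}[Theorem \ref{main}]
If moreover $T$ is symmetric, then $F$ is pseudo symmetric.
\end{thm}

The multifunctor and its pseudo symmetry isomorphisms are the same as Manco's.
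His proof first establishes, by pasting diagrams, the associativity of a bilinear
map $\omega\colon\langle TA,TB\rangle\to T(A\times B)$. It then defines the
isomorphisms for adjacent transpositions, verifies the relations of the symmetric
group, including a Yang--Baxter equation, and proves equivariance by induction on
the lengths of blocks. We replace all of these steps by one proposition:
restriction along the units,
\[
R\colon\talg(TA_1,\dots,TA_n;C)\longrightarrow\K(A_1\times\cdots\times A_n,C),
\]
is fully faithful, and it is injective on a class of 1-cells that we call normal.
The 1-cells that must be equal for $F$ to preserve composition are normal and have
the same restriction. The 1-cells $F(f\sigma)$ and $(Ff)\sigma$ also have the same
restriction, so exactly one 2-cell between them restricts to the identity. Each
pseudo symmetry axiom holds because both of its sides restrict to an identity.

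Several ingredients come from earlier work. For $n=1$, full faithfulness of $R$
is the familiar two-dimensional universal property of a free algebra, as in
Blackwell, Kelly and Power \cite{BKP89}. For commutative monads, the universal
property of $\omega$ goes back to Kock \cite{K71}. We compute with operators that
extend a map in one variable. These are the strengthenings used by Slattery
\cite{S23}, who expresses pseudo commutativity as an isomorphism between iterated
extensions and obtains a multifunctor, up to isomorphism, from any strong relative
pseudomonad. Maps that are algebra morphisms in only some of their variables
appear in \cite{HP02} and in work of L\'opez Franco \cite{L11}. Normality is
related to the maps strict in one variable that Bourke \cite{B17} uses to build a
monoidal bicategory of algebras for accessible $T$ on $\Cat$. The multifunctor was
constructed for pseudo commutative operads by Guillou, May, Merling and Osorno
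\cite{GMMO21}, and in general we use Manco's formulas for it. What we add is a
direct proof of the proposition, which needs no limits, colimits or internal homs,
and its use in place of the coherence computations. The only result we assume is
the existence of the multicategory $\talg$, which is needed to state the theorems.

\textbf{Outline}: Section \ref{monads} recalls pseudo commutative 2-monads and
$\talg$ in equational form. Section \ref{free} proves the proposition on
restriction and constructs $F$. Section \ref{symmetry} deduces the main theorem.
It ends with two complements that the main proof does not use: the comparison with
Manco's isomorphisms, and coherence in the absence of symmetry. Appendix
\ref{appendix} contains the multicategorical definitions.

\section{Pseudo commutative 2-monads and multilinear maps}\label{monads}

Let $\K$ be a 2-category with finite products, whose associativity and unit
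isomorphisms we suppress. It is a symmetric $\Cat$-multicategory with
$\K(A_1,\dots,A_n;B)=\K(A_1\times\cdots\times A_n,B)$. Juxtaposition denotes
horizontal composition, including whiskering, and a dot denotes vertical
composition. Both are read from right to left, and juxtaposition binds more
tightly. For a 1-cell $u$ we write
\[
u^{[i]}=1\times\cdots\times u\times\cdots\times 1,
\]
with $u$ in position $i$. Note that $u^{[i]}$ and $v^{[j]}$ commute for $i\neq j$.

A \emph{strong 2-monad} is a 2-monad $(T,\eta,\mu)$ on $\K$ with a 2-natural,
unital and associative strength $t\colon A\times TB\to T(A\times B)$ such that
$t(1\times\eta)=\eta$ and $t(1\times\mu)=\mu\,Tt\,t$. Permuting factors gives
2-natural maps
\[
t_i\colon X_1\times\cdots\times TX_i\times\cdots\times X_n\to
T(X_1\times\cdots\times X_n),
\]
which satisfy
\begin{equation}\label{strength}
t_i\,\eta^{[i]}=\eta,\qquad t_i\,\mu^{[i]}=\mu\,Tt_i\,t_i.
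\end{equation}

\begin{defi}[{\cite{HP02}}]\label{pseudocomm}
A \emph{pseudo commutativity} on a strong 2-monad is an invertible modification
\[
\Gamma_{A,B}\colon \mu\,Tt_2\,t_1\longrightarrow\mu\,Tt_1\,t_2
\]
between 1-cells $TA\times TB\to T(A\times B)$, such that:
\begin{enumerate}
\item $\Gamma(t_2\times1)=t_2(1\times\Gamma)$, \
$\Gamma(1\times t_2)=\Gamma(t_1\times1)$, \ and \
$\Gamma(1\times t_1)=t_1(\Gamma\times1)$;
\item $\Gamma\eta^{[1]}$ and $\Gamma\eta^{[2]}$ are identities;
\item $\Gamma\mu^{[1]}=(\mu\,Tt_1\,\Gamma)\cdot(\mu\,T\Gamma\,t_1)$ \ and \
$\Gamma\mu^{[2]}=(\mu\,T\Gamma\,t_2)\cdot(\mu\,Tt_2\,\Gamma)$.
\end{enumerate}
It is \emph{symmetric} if $\Gamma_{A,B}^{-1}=Ts\,\Gamma_{B,A}\,s$, where $s$
exchanges two factors.
\end{defi}

From now on $T$ is a pseudo commutative, strong 2-monad, and algebras are strict
$T$-algebras. Symmetry is assumed only where stated.

For $i<j$, cut an $n$-fold product into two consecutive blocks, containing
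positions $i$ and $j$ respectively. Whiskering $\Gamma$ with the strengths of the
two blocks gives an invertible modification
$\Gamma_{ij}\colon\mu\,Tt_j\,t_i\to\mu\,Tt_i\,t_j$. By the axioms (1) it does not
depend on the cut. For $n=2$ we have $\Gamma_{12}=\Gamma$.

\begin{defi}
Let $(C,c)$ be an algebra. For a 1-cell or 2-cell $f$ of
$\K(X_1\times\cdots\times X_n,C)$, its \emph{extension in position $i$} is
\[
E_if=c\,Tf\,t_i\quad\text{in}\quad
\K(X_1\times\cdots\times TX_i\times\cdots\times X_n,C).
\]
Thus $E_i$ is a functor. For a 1-cell $f$ and $i<j$, put
$S_{ij}(f)=c\,Tf\,\Gamma_{ij}$. When $n=2$ we write $S$ for $S_{12}$.
\end{defi}

\begin{lem}\label{rules}
The following rules hold, the first two for 2-cells $f$ as well as 1-cells.
\begin{itemize}
\item[(E1)] $E_i(fu^{[i]})=(E_if)(Tu)^{[i]}$, and $E_i(fu^{[k]})=(E_if)u^{[k]}$
for $k\neq i$.
\item[(E2)] $(E_if)\eta^{[i]}=f$ and $(E_if)\mu^{[i]}=E_iE_if$.
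\item[(S1)] $S_{ij}(f)\colon E_iE_jf\to E_jE_if$ is an isomorphism, natural in $f$.
\item[(S2)] $S_{ij}(fu^{[k]})$ equals $S_{ij}(f)(Tu)^{[k]}$ for $k\in\{i,j\}$, and
$S_{ij}(f)u^{[k]}$ for other $k$.
\item[(S3)] For $n=2$, the cells $S(f)\eta^{[1]}$ and $S(f)\eta^{[2]}$ are
identities.
\item[(S4)] For $n=2$, \ $S(f)\mu^{[1]}=S(E_1f)\cdot E_1S(f)$ \ and \
$S(f)\mu^{[2]}=E_2S(f)\cdot S(E_2f)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $f^\sharp=c\,Tf$, so that $E_if=f^\sharp t_i$ and
$S_{ij}(f)=f^\sharp\Gamma_{ij}$. The algebra axioms and the 2-naturality of $\eta$
and $\mu$ give
\begin{equation}\label{kleisli}
f^\sharp\eta=f,\qquad f^\sharp\mu\,Tg=(f^\sharp g)^\sharp
\end{equation}
for any cell $g$ into $T(X_1\times\cdots\times X_n)$. In particular
$f^\sharp\mu\,Tt_j\,t_i=E_iE_jf$ for all $i,j$. With \eqref{strength} this gives
(E2), and with the interchange law it gives (S1). Rule (E1) is the naturality of
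$t_i$, and (S2) says that $\Gamma_{ij}$ is a modification. For (S3) and (S4),
whisker axioms (2) and (3) of Definition \ref{pseudocomm} with $f^\sharp$ and
apply \eqref{kleisli} with $g=t_1,t_2,\Gamma$.
\end{proof}

We now write Hyland and Power's definition of $\talg$ in this notation. The same
equations are drawn as pasting diagrams in \cite[Section 2]{M25}.

Suppose that position $i$ of the domain of a 1-cell $h$ into an algebra is
occupied by an algebra $(B_i,b_i)$, and abbreviate $b_i^{[i]}$ to $b^{[i]}$. An
\emph{$i$th constraint} on $h$ is an invertible 2-cell
$h_i\colon E_ih\to hb^{[i]}$. If $h$ and $k$ carry $i$th constraints, a 2-cell
$\alpha\colon h\to k$ is \emph{$i$-linear} when
\begin{equation}\label{linear}
\alpha b^{[i]}\cdot h_i=k_i\cdot E_i\alpha.
\end{equation}
Since $E_i$ and whiskering are functors, vertical composites and inverses of
$i$-linear cells are $i$-linear.

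\begin{defi}[{\cite[Def.~10]{HP02}}]\label{talg}
Let $B_1,\dots,B_n,C$ be algebras, $n\geq0$. A 1-cell of $\talg(B_1,\dots,B_n;C)$,
or \emph{multilinear map}, is a 1-cell $h\colon B_1\times\cdots\times B_n\to C$
with constraints $h_1,\dots,h_n$ such that:
\begin{itemize}
\item[(M1)] $h_i\eta^{[i]}$ is an identity;
\item[(M2)] $h_i\mu^{[i]}=h_i(Tb_i)^{[i]}\cdot E_ih_i$;
\item[(M3)] $h_ib^{[j]}\cdot E_ih_j=h_jb^{[i]}\cdot E_jh_i\cdot S_{ij}(h)$ for
$i<j$.
\end{itemize}
A 2-cell is a 2-cell of $\K$ that is $i$-linear for every $i$. In particular
$\talg(\,;C)=\K(1,C)$.

The composite $\gamma(h;k^1,\dots,k^n)$ of 1-cells or of 2-cells is
$h(k^1\times\cdots\times k^n)$. For 1-cells, its constraint at the $d$th input of
$k^j$ is
\begin{equation}\label{composite}
h\bigl(k^1\times\cdots\times k^j_d\times\cdots\times k^n\bigr)\cdot
h_j\bigl(k^1\times\cdots\times(Tk^j)t_d\times\cdots\times k^n\bigr).
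\end{equation}
Identity 1-cells have identity constraints. When $T$ is symmetric,
$\sigma\in\Sigma_n$ acts on 1-cells and 2-cells by precomposition with
$\sigma\colon B_{\sigma(1)}\times\cdots\times B_{\sigma(n)}\to
B_1\times\cdots\times B_n$, and $(h\sigma)_i=h_{\sigma(i)}\sigma$.
\end{defi}

\begin{thm}[{\cite{HP02}}]
These data make $\talg$ a non-symmetric $\Cat$-multicategory. If $T$ is symmetric,
they make it a symmetric $\Cat$-multicategory.
\end{thm}

\section{The free algebra multifunctor}\label{free}

We regard $TA$ as an algebra with structure map $\mu$. Put
$e_m=\eta^{[1]}\cdots\eta^{[m]}$, with $e_0=1$. Whiskering with $e_n$ defines the
\emph{restriction} functor
\[
R\colon\talg(TA_1,\dots,TA_n;C)\longrightarrow\K(A_1\times\cdots\times A_n,C).
\]

\begin{defi}
A multilinear map $h\colon\langle TA_1,\dots,TA_n\rangle\to C$ is \emph{normal} if
$h_ie_{i-1}$ is an identity for $1\leq i\leq n$.
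\end{defi}

In words, $h$ is strict in each variable once the earlier variables have been
restricted to generators.

\begin{prop}\label{restriction}
Let $A_1,\dots,A_n$ be objects of $\K$, $n\geq0$, and let $C$ be an algebra.
\begin{enumerate}
\item The functor $R$ is fully faithful.
\item Two normal maps with the same restriction are equal.
\end{enumerate}
\end{prop}

\begin{proof}
Fix multilinear maps $h$ and $k$. We restrict one variable at a time. For $j>m$,
rule (E1) makes $h_je_m$ a $j$th constraint on $he_m$, and likewise for $k$. Let
$H_m$ be the set of 2-cells $he_m\to ke_m$ that are $j$-linear for all $j>m$. Then
$H_0$ is the set of 2-cells $h\to k$ in $\talg$, and $H_n$ is the set of all
2-cells $Rh\to Rk$. By (E1), whiskering with $\eta^{[i]}$ maps $H_{i-1}$ to $H_i$.
For (1) it suffices to show that this map is bijective for each $i$.

Write $p=he_{i-1}$ and $p_j=h_je_{i-1}$ for $j\geq i$. By (E1) and (S2), these
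data satisfy (M1)--(M3) for indices at least $i$. Put $p'=p\eta^{[i]}$, put
$p'_j=p_j\eta^{[i]}$ for $j>i$, and consider the invertible 2-cell
\[
\theta_p=p_i(T\eta)^{[i]}\colon E_ip'\longrightarrow p.
\]
Its source and target are as stated by (E1) and $\mu\,T\eta=1$. Whisker (M1), (M2)
and (M3) with $\eta^{[i]}$, $(T^2\eta)^{[i]}$ and $(T\eta)^{[i]}$ respectively.
Using (E1), (S2), $\mu\,T\eta=1$ and the naturality of $\eta$ and $\mu$, we obtain
\begin{align}
\theta_p\eta^{[i]}&=1,\label{theta1}\\
\theta_p\mu^{[i]}&=p_i\cdot E_i\theta_p,\label{theta2}\\
\theta_p\mu^{[j]}\cdot E_ip'_j&=p_j\cdot E_j\theta_p\cdot S_{ij}(p')
\qquad(j>i).\label{theta3}
\end{align}
Give $E_ip'$ the identity as its $i$th constraint, which (E2) allows, and give it
$E_ip'_j\cdot S_{ij}(p')^{-1}$ as its $j$th constraint for $j>i$. We do not need
these constraints to satisfy any axiom. Equations \eqref{theta2} and
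\eqref{theta3} say exactly that $\theta_p$ is $j$-linear for all $j\geq i$. Make
the same definitions for $q=ke_{i-1}$.

If $\alpha\in H_{i-1}$, whiskering its $i$-linearity equation \eqref{linear} with
$(T\eta)^{[i]}$ gives
\[
\alpha\cdot\theta_p=\theta_q\cdot E_i(\alpha\eta^{[i]}).
\]
Hence $\alpha$ is determined by $\alpha\eta^{[i]}$, which proves injectivity.

For surjectivity, let $\beta\colon p'\to q'$ belong to $H_i$. The cell $E_i\beta$
is $i$-linear by (E2). It is $j$-linear for $j>i$, because (E1), the
$j$-linearity of $\beta$, and (S1) give
\begin{align*}
(E_i\beta)\mu^{[j]}\cdot E_ip'_j\cdot S_{ij}(p')^{-1}
&=E_iq'_j\cdot E_iE_j\beta\cdot S_{ij}(p')^{-1}\\
&=E_iq'_j\cdot S_{ij}(q')^{-1}\cdot E_jE_i\beta.
\end{align*}
Therefore
\begin{equation}\label{inverse}
\alpha=\theta_q\cdot E_i\beta\cdot\theta_p^{-1}
\end{equation}
belongs to $H_{i-1}$, and $\alpha\eta^{[i]}=\beta$ by \eqref{theta1} and (E2).
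This proves (1).

If $h$ and $k$ are normal, then $\theta_p$ and $\theta_q$ are identities at every
stage, so \eqref{inverse} takes identity 2-cells to identity 2-cells. If also
$Rh=Rk$, it follows that an identity 2-cell of $\K$ belongs to $H_0$. Thus $h=k$
as 1-cells of $\K$, and \eqref{linear} reads $h_i=k_i$. This proves (2).
\end{proof}

Only one multilinear map has to be checked by hand. For the unit
$\eta\colon A_1\times A_2\to T(A_1\times A_2)$ we have $\mu\,T\eta=1$, so
$E_i\eta=t_i$ and $S(\eta)=\Gamma$. Put
\[
\omega=E_1E_2\eta=E_1t_2=\mu\,Tt_2\,t_1.
\]
By (E2) we have $E_1\omega=\omega\mu^{[1]}$ and $E_2t_2=t_2\mu^{[2]}$. So by (E1)
the cell $S(t_2)$ goes from $\omega\mu^{[2]}$ to $E_2\omega$.

\begin{lem}\label{omega}
The constraints $\omega_1=1$ and $\omega_2=S(t_2)^{-1}$ make $\omega$ a normal
multilinear map $\langle TA_1,TA_2\rangle\to T(A_1\times A_2)$, and $R\omega=\eta$.
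\end{lem}

\begin{proof}
Axioms (M1) and (M2) are trivial for $i=1$. Rule (S3) gives both (M1) for $i=2$
and normality. By (S2) we have $S(E_2t_2)=S(t_2)(T\mu)^{[2]}$, so (S4) for $f=t_2$
reads
\[
S(t_2)\mu^{[1]}=S(\omega)\cdot E_1S(t_2),\qquad
S(t_2)\mu^{[2]}=E_2S(t_2)\cdot S(t_2)(T\mu)^{[2]}.
\]
The first equation rearranges to $E_1\omega_2=\omega_2\mu^{[1]}\cdot S(\omega)$,
which is (M3). The inverse of the second is (M2) for $i=2$. Finally,
$R\omega=\eta$ by (E2).
\end{proof}

\begin{defi}
A 1-cell or 2-cell $h$ of $\talg(TA_1,\dots,TA_n;TB)$ \emph{lies over} a cell $f$
of $\K(A_1,\dots,A_n;B)$, of the same dimension, if $Rh=\eta f$.
\end{defi}

\begin{lem}\label{over}
Suppose that $h$ lies over $f$, and that $k^j$ lies over $g^j$ for $1\leq j\leq n$,
where $\gamma(f;g^1,\dots,g^n)$ is defined.
\begin{enumerate}
\item The cell $\gamma(h;k^1,\dots,k^n)$ lies over $\gamma(f;g^1,\dots,g^n)$.
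\item If $h$ and all the $k^j$ are normal 1-cells, so is $\gamma(h;k^1,\dots,k^n)$.
\item If $T$ is symmetric, then $h\sigma$ lies over $f\sigma$ for all
$\sigma\in\Sigma_n$.
\end{enumerate}
Moreover, lying over is preserved by identity 2-cells and vertical composition.
\end{lem}

\begin{proof}
For (1), the restriction of the composite is
\[
h(\eta g^1\times\cdots\times\eta g^n)=(Rh)(g^1\times\cdots\times g^n)
=\eta f(g^1\times\cdots\times g^n).
\]
For (2), whisker \eqref{composite} with $\eta$ in every input before the $d$th
input of $k^j$. The left factor becomes a whiskering of a product of $k^j_de_{d-1}$
with identity 2-cells, so it is an identity. In the right factor, each $k^l$ with
$l<j$ becomes $Rk^l=\eta g^l$. This includes the case where $k^l$ is nullary. So
the right factor is a whiskering of $h_je_{j-1}$, and is also an identity. Part (3)
holds because $R(h\sigma)=(Rh)\sigma$. The last statement holds because $R$ and
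whiskering with $\eta$ are functors.
\end{proof}

\begin{defi}\label{defF}
Define $\omega^{(n)}\colon\langle TA_1,\dots,TA_n\rangle\to
T(A_1\times\cdots\times A_n)$ by
\[
\omega^{(0)}=\eta\colon1\to T1,\qquad\omega^{(1)}=1,\qquad
\omega^{(n)}=\gamma(\omega;\omega^{(n-1)},1)\quad(n\geq2).
\]
Put $FA=TA$. For a 1-cell or 2-cell $f$ of $\K(A_1,\dots,A_n;B)$, put
\[
Ff=\gamma(Tf;\omega^{(n)}),
\]
where $Tf$ is a unary cell of $\talg$ and, for a 1-cell, has the identity as its
constraint.
\end{defi}

These are the formulas of \cite[Section 3]{M25}, where $F$ is also called $T$.

\begin{thm}\label{multifunctor}
Let $T$ be a pseudo commutative, strong 2-monad. Then $F\colon\K\to\talg$ is a
non-symmetric $\Cat$-multifunctor. Every cell $Ff$ lies over $f$, and for a 1-cell
$f$ it is the only normal map that does so.
\end{thm}

\begin{proof}
By Lemmas \ref{omega} and \ref{over}, $\omega^{(n)}$ is normal and lies over the
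identity of $A_1\times\cdots\times A_n$, regarded as an $n$-ary 1-cell. The unary
cell $Tf$ lies over $f$ by 2-naturality of $\eta$, and it is normal when $f$ is a
1-cell. Lemma \ref{over} and Proposition \ref{restriction}(2) now give the second
assertion.

Clearly $F$ is a functor on each hom category, and $F1_A=1_{TA}$. By Lemma
\ref{over}, the cells
\[
F\gamma(f;g^1,\dots,g^n)\qquad\text{and}\qquad\gamma(Ff;Fg^1,\dots,Fg^n)
\]
both lie over $\gamma(f;g^1,\dots,g^n)$. For 1-cells, both are normal, so they are
equal by Proposition \ref{restriction}(2). For 2-cells, they are therefore
parallel, so they are equal by Proposition \ref{restriction}(1).
\end{proof}

\section{Pseudo symmetry and coherence}\label{symmetry}

\begin{thm}\label{main}
Let $T$ be a symmetric, pseudo commutative, strong 2-monad. Then
$F\colon\K\to\talg$ is a pseudo symmetric $\Cat$-multifunctor. It has exactly one
pseudo symmetric structure whose 2-cells $F_{\sigma;f}$ restrict to identities.
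\end{thm}

\begin{proof}
Let $f$ be an $n$-ary 1-cell of $\K$ and let $\sigma\in\Sigma_n$. By Theorem
\ref{multifunctor} and Lemma \ref{over}(3), both $F(f\sigma)$ and $(Ff)\sigma$ lie
over $f\sigma$. Since $R$ is fully faithful, there is a unique 2-cell
\[
F_{\sigma;f}\colon F(f\sigma)\longrightarrow(Ff)\sigma
\]
that lies over $1_{f\sigma}$, and it is invertible. For $\alpha\colon f\to g$, the
parallel cells $(F\alpha)\sigma\cdot F_{\sigma;f}$ and
$F_{\sigma;g}\cdot F(\alpha\sigma)$ both lie over $\alpha\sigma$, so they are
equal. Thus $F_{\sigma;f}$ is natural in $f$.

It remains to check the four axioms (P1)--(P4) of Definition \ref{pseudosymm}.
Each one equates two parallel 2-cells. These are built from cells $F_{\tau;g}$ and
identities $1_{Fg}$, using vertical composition, $\gamma$ and the symmetric group
actions. The building blocks lie over identity 2-cells, and by Lemma \ref{over}
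the three operations preserve this property. So both sides of each axiom restrict
to an identity, and they are equal because $R$ is faithful.
\end{proof}

This completes the proof of the main theorem. We next check that the structure we
have found is the one in \cite{M25}.

\begin{prop}\label{comparison}
The isomorphisms $F_{\sigma;f}$ are those constructed in \cite[Section 4]{M25}.
\end{prop}

\begin{proof}
Let $\omega'=\gamma(Ts;\omega\sigma_1)$, where $\sigma_1$ generates $\Sigma_2$. Its
underlying 1-cell is $\mu\,Tt_1\,t_2$, and $\omega'_2=1$. By symmetry,
\[
\omega'_1=Ts\,\mu\,Tt_2\,\Gamma^{-1}s=\mu\,Tt_1\,Ts\,\Gamma^{-1}s
=\mu\,Tt_1\,\Gamma=S(t_1).
\]
The two equations (S4) for $f=\eta$ therefore say that
$\Gamma\colon\omega\to\omega'$ is 1-linear and 2-linear. By (S3), this 2-cell of
$\talg$ lies over an identity. For an adjacent transposition, Manco's isomorphism
is a composite under $\gamma$ of this cell with identity 2-cells on maps of the
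form $\omega^{(m)}$ and $Tg$. By Lemma \ref{over} it lies over an identity, so it
agrees with ours. The isomorphisms for all other permutations are then determined
by (P1) and (P2).
\end{proof}

Manco also extracts from his proof a coherence result that needs no symmetry, and
which he identifies with a conjecture of Hyland and Power
\cite[Theorem 4]{HP02}. Our method gives this as well.

For a list $w=i_1\cdots i_r$ of distinct indices, put $E_w=E_{i_1}\cdots E_{i_r}$
and $\eta^{[w]}=\eta^{[i_1]}\cdots\eta^{[i_r]}$. Each ordering $w$ of
$\{1,\dots,n\}$ gives a 1-cell
\[
E_w\eta\colon TA_1\times\cdots\times TA_n\to T(A_1\times\cdots\times A_n).
\]
If $w=uijv$ for lists $u,v$ and indices $i<j$, we have the \emph{exchange}
\[
E_uS_{ij}(E_v\eta)\colon E_{uijv}\eta\longrightarrow E_{ujiv}\eta.
\]

\begin{thm}\label{coherence}
Let $T$ be a pseudo commutative, strong 2-monad. Any two paths of exchanges and
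inverse exchanges from an ordering $w$ to an ordering $w'$ have the same composite
$E_w\eta\to E_{w'}\eta$.
\end{thm}

\begin{proof}
Let $h=\omega^{(n)}$ and $\theta_i=h_i(T\eta)^{[i]}$. For every list $w$ of
distinct indices, define an isomorphism $\theta_w\colon E_w(h\eta^{[w]})\to h$ by
$\theta_\emptyset=1$ and $\theta_{iw}=\theta_i\cdot E_i(\theta_w\eta^{[i]})$. For
$i<j$, whiskering (M3) with $(T\eta)^{[i]}(T\eta)^{[j]}$ gives
$\theta_{ij}=\theta_{ji}\cdot S_{ij}(h\eta^{[ij]})$. We have
$\theta_{ijv}=\theta_{ij}\cdot E_iE_j(\theta_v\eta^{[ij]})$, and likewise with $i$
and $j$ interchanged. So (S1) gives the case $u=\emptyset$ of
\[
\theta_{uijv}=\theta_{ujiv}\cdot E_uS_{ij}\bigl(E_v(h\eta^{[uijv]})\bigr).
\]
The general case follows by prepending one index at a time, using the recursion,
(E1) and (S2). When $uijv$ is an ordering, $h\eta^{[uijv]}=Rh=\eta$, so the last
factor is the exchange. Hence every path from $w$ to $w'$ has composite
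$\theta_{w'}^{-1}\cdot\theta_w$.
\end{proof}

\begin{rmk}
The result in \cite{M25} concerns paths that increase in the weak order on
$\Sigma_n$. Its edges are the cells $\omega^{(n-1)}(1\times\Gamma\times1)$,
conjugated by the permutation that lists the factors in the order $w$. These are
our exchanges, as we now check. The operators $E_k$ commute with permutations of
the factors, and $S_{ij}$ commutes with those that keep factor $i$ before factor
$j$. Indeed, such a permutation is a product of adjacent transpositions that never
exchange these two factors, and for each of them the cut defining $\Gamma_{ij}$
can be placed so that the transposition acts within one block. We may therefore
assume $w=12\cdots n$ and $j=i+1$. By Definition \ref{pseudocomm}(1),
$S_{ij}(g)=(E_ig)(1\times\Gamma\times1)$, where on the right the factors $i$ and
$i+1$ count as one. By 2-naturality of the strengths, the exchange is then
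$(E_1\cdots E_{n-1}\eta)(1\times\Gamma\times1)$. Finally, any normal $h$ satisfies
$he_{i-1}=E_i(he_i)$, by the proof of Proposition \ref{restriction}. Hence
$\omega^{(n-1)}=E_1\cdots E_{n-1}\eta$.
\end{rmk}

\appendix
\section{Pseudo symmetric multifunctors}\label{appendix}

A \emph{non-symmetric $\Cat$-multicategory} $\M$ has objects, categories
$\M(a_1,\dots,a_n;b)$ for $n\geq0$, unary identities, and composition functors
$\gamma$ that are strictly associative and unital. The objects and arrows of the
hom categories are called 1-cells and 2-cells. A \emph{symmetric} structure
consists of functors
\[
\M(a_1,\dots,a_n;b)\to\M(a_{\sigma(1)},\dots,a_{\sigma(n)};b),\qquad
f\mapsto f\sigma,
\]
which form a right action of $\Sigma_n$ and satisfy, on 1-cells and 2-cells,
\begin{align*}
\gamma(f\sigma;g^{\sigma(1)},\dots,g^{\sigma(n)})
&=\gamma(f;g^1,\dots,g^n)\,\widehat\sigma,\\
\gamma(f;g^1\tau_1,\dots,g^n\tau_n)
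&=\gamma(f;g^1,\dots,g^n)(\tau_1\oplus\cdots\oplus\tau_n).
\end{align*}
Here $\widehat\sigma$ permutes the blocks of inputs of $g^1,\dots,g^n$ according
to $\sigma$, and $\tau_1\oplus\cdots\oplus\tau_n$ acts by $\tau_j$ within the $j$th
block. A \emph{non-symmetric $\Cat$-multifunctor} consists of a function on objects
and functors on hom categories that strictly preserve identities and $\gamma$.

We state Yau's definition in terms of components.

\begin{defi}[{\cite[Def.~4.1.1]{Y23}}]\label{pseudosymm}
Let $\M$ and $\N$ be symmetric $\Cat$-multicategories. A \emph{pseudo symmetric
$\Cat$-multifunctor} is a non-symmetric $\Cat$-multifunctor $F\colon\M\to\N$
together with invertible 2-cells $F_{\sigma;f}\colon F(f\sigma)\to(Ff)\sigma$,
natural in the $n$-ary 1-cell $f$, for all $n\geq0$ and $\sigma\in\Sigma_n$.
Writing $p=\gamma(f;g^1,\dots,g^n)$, the axioms are:
\begin{itemize}
\item[(P1)] Unit permutation: $F_{\id;f}=1_{Ff}$.
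\item[(P2)] Product permutation:
$F_{\sigma\tau;f}=(F_{\sigma;f})\tau\cdot F_{\tau;f\sigma}$.
\item[(P3)] Top equivariance:
$F_{\widehat\sigma;p}
=\gamma\bigl(F_{\sigma;f};1_{Fg^{\sigma(1)}},\dots,1_{Fg^{\sigma(n)}}\bigr)$.
\item[(P4)] Bottom equivariance:
$F_{\tau_1\oplus\cdots\oplus\tau_n;p}
=\gamma\bigl(1_{Ff};F_{\tau_1;g^1},\dots,F_{\tau_n;g^n}\bigr)$.
\end{itemize}
In each axiom the two sides are parallel, by the axioms for $\M$ and $\N$ and
because $F$ preserves $\gamma$.
\end{defi}

\end{document}
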